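\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of conformal restriction\\
for partially explored loop-soup clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Qian: when an arc of the outer boundary of
a Brownian loop-soup cluster is discovered in a Markovian way, the loops that
touch this arc satisfy conformal restriction with exponent
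$(6-\kappa)/(2\kappa)$, and the other loops in the unexplored domain form an
independent loop-soup. The proof covers all intensities $c\in(0,1]$ and includes
restriction to multiply connected domains. It uses no pinned measures and no
convergence of loop configurations.
\end{abstract}

\section{Introduction}

\subsection{General goal}

The outer boundaries of the outermost clusters of a Brownian loop-soup of
intensity $c\le1$ form a conformal loop ensemble (CLE) \cite{SW}. Suppose that
one traces these boundaries one after the other, and stops part of the way around
one of them. Qian \cite{Q} described the loops that are left to be discovered.
Those that touch the unfinished arc satisfy conformal restriction, even in
domains with holes, and the others form an independent loop-soup.

The proof in \cite{Q} carries the loop-soup through three successive limits, in
which a cluster is pinned at one boundary point, then pinned at two, and finally
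glued along an interval. Later papers that use the theorem, such as
\cite{MW,GLQ,JLQ}, quote it from there, and we know of no other proof. Our goal
is to prove it by working directly at the stopping time, in three steps:
\begin{itemize}
\item The exploration does not notice a change made inside the unexplored domain.
Mecke's equation then produces the independent loop-soup.
\item The boundary perturbation formula for SLE gives restriction in simply
connected domains, together with the value of the exponent.
\item Rerouting a piece of a loop satisfies detailed balance. Finitely many
reroutings bring all the loops into a simply connected neighbourhood of the arc,
and this extends restriction to domains with holes.
\end{itemize}

\subsection{Background}

Apart from classical properties of Brownian motion and Poisson processes, we rely
on four known facts. The first three are also the starting point of \cite{Q}.
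Throughout, $\U$ is the unit disk, $I$ is the closed right half of the unit
circle, and
\[
\kappa\in(8/3,4],\qquad \alpha=\frac{6-\kappa}{2\kappa},\qquad
c=(3\kappa-8)\alpha\in(0,1].
\]

\medbreak\noindent
{\bf Loop-soups and CLE.}
Let $\Gamma$ be a loop-soup in $\U$, that is, a Poisson point process with
intensity $c\mu$, where $\mu$ is the Brownian loop measure in $\U$ \cite{LW},
normalized as in \S\,\ref{sec:notations}. Two loops are in the same
\emph{cluster} if a finite chain of intersecting loops joins them. The
\emph{filling} of a bounded set $X$ is the complement of the unbounded component
of $\C\setminus\overline X$. We call \emph{blocks} the fillings of clusters that
are maximal for inclusion. Sheffield and Werner \cite{SW} proved that the
boundaries of the blocks form a CLE$_\kappa$, and that almost surely:
\begin{itemize}
\item[(A)] The blocks are disjoint closed Jordan domains contained in $\U$, every
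loop lies in a block, and for each $\eps>0$ only finitely many blocks have
diameter greater than $\eps$.
\end{itemize}

\medbreak\noindent
{\bf Markovian explorations.}
The basic example is the \emph{segment exploration}, which moves from $1$ towards
$-1$ along the real line and traces counterclockwise each new CLE loop that it
meets. Let $\gamma$ be a Markovian exploration and let $T$ be a stopping time for
its filtration $(\mathcal F_t)$. On the event that $T$ is finite and falls in the
middle of a loop, which $\gamma$ started at time $\sigma(T)$, we use the
following notation:
\begin{itemize}
\item $F$ is the block whose boundary is being traced, and
$\beta=\gamma[\sigma(T),T]$;
\item $K_T$ is the explored hull, and $D=\U\setminus K_T$ is the unexplored
domain;
\item $f$ is the conformal map from $D$ onto $\U$ that sends
$\gamma_T,-1,\gamma_{\sigma(T)}$ to $i,-1,-i$.
\end{itemize}
On $\beta$, we give $f$ its boundary values from the left, which is the side of
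$F$, so that $f(\beta)=I$. Each block other than $F$ is contained in $D$ or
disjoint from $D$. The Markov property (see \cite{SW}, and \cite[\S\,1.2]{Q} for
this formulation) reads:
\begin{itemize}
\item[(B)] Given $\mathcal F_T$, the image $\eta$ under $f$ of the rest of
$\partial F$ is an SLE$_\kappa$ in $\U$ from $i$ to $-i$. The set $H=f(F)$ is the
closed Jordan domain bounded by $I\cup\eta$. Given also $\eta$, the images of the
CLE loops contained in $D$ form a CLE$_\kappa$ in $\U\setminus H$.
\end{itemize}
This is a statement about the CLE alone, and it is all that we require of a
Markovian exploration. The exploration may use extra randomness, provided that it
is conditionally independent of $\Gamma$ given the CLE.

\medbreak\noindent
{\bf The contents of the blocks.}
From the work of Qian and Werner \cite[Theorem 1, Lemmas 2 and 3]{QW} we take
only the following conformal invariance statement.
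\begin{itemize}
\item[(C)] To each closed Jordan domain $B$ is associated a law $P_B$ on
collections of loops in $B$, and every conformal map between the interiors of $B$
and $B'$, extended to the boundary, sends $P_B$ to $P_{B'}$. Given the CLE, the
collections of loops of $\Gamma$ contained in the different blocks $B$ are
independent, with laws $P_B$.
\end{itemize}

\medbreak\noindent
{\bf Boundary perturbation of SLE.}
We call a domain $U\subset\U$ \emph{admissible} if $\U\setminus U$ is at positive
distance from $I$. It may have any number of holes. A conformal bijection
$\varphi:U\to V$ between admissible domains is an \emph{admissible map} if it
extends to a homeomorphism from $U\cup I$ onto $V\cup I$. Such a map fixes
$\pm i$ and is conformal near $I$ by Schwarz reflection, and we put
\[
Z(\varphi)=|\varphi'(i)\varphi'(-i)|^{\alpha}.
\]
The next formula comes from Lawler, Schramm and Werner \cite[\S\,5]{LSW}; see
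\cite[\S\,3]{WW} or \cite[Lemma 2.2]{PW} for this form.
\begin{itemize}
\item[(D)] Let $\varphi:W\to\U$ be an admissible map, and let $m(X)$ be the
$\mu$-mass of the loops that meet both $X$ and $\U\setminus W$. The laws of
SLE$_\kappa$ from $i$ to $-i$ in $\U$ and in $W$ satisfy
\[
\one_{\eta\subset W\cup I}\;e^{c\,m(\eta)}\;\mathrm{SLE}_\U(d\eta)
=Z(\varphi)\,\mathrm{SLE}_W(d\eta).
\]
\end{itemize}

\subsection{Main result}

Let $L$ be the collection of loops of $\Gamma$ that touch $\beta$, let
$\tilde\Gamma$ be the collection of those contained in $D$, and set
\[
\Lambda=f(L),\qquad \Xi=f(\tilde\Gamma).
\]
We write $\rho$ for the law of $\Lambda$, and $\rho_U$ for its restriction, not
renormalized, to the event $\{\Lambda\subset U\cup I\}$.

\begin{theorem}\label{thm:main}
Let $T$ be a finite stopping time of a Markovian exploration which almost surely
falls in the middle of a loop. Then $\Lambda$, $\Xi$ and $\mathcal F_T$ are
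independent, and:
\begin{itemize}
\item $\Xi$ is a loop-soup in $\U$ with intensity $c$.
\item For every admissible map $\varphi:U\to V$,
\begin{equation}\label{eq:main}
\varphi(\rho_U)=Z(\varphi)\,\rho_V .
\end{equation}
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{Q} (Theorem 1.6 there), because the
restriction properties stated there are instances of \eqref{eq:main}:
\begin{itemize}
\item For $U=V=\U$, it says that $\rho$ is invariant under the automorphisms of
$\U$ that fix $\pm i$. M\"obius images of $\rho$ therefore define a conformally
invariant family of laws, one for each boundary arc.
\item For $V=\U$, it says that $\Lambda$ avoids $\U\setminus U$ with probability
$|\varphi'(i)\varphi'(-i)|^\alpha$, and that $\varphi(\Lambda)$ has law $\rho$
conditionally on this event. So the filling of $I\cup\Lambda$ satisfies
\emph{one-sided chordal restriction with exponent} $\alpha$.
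\item In general, it implies that $\varphi$ sends the law of $\Lambda$
conditioned to stay in $U\cup I$ to the law of $\Lambda$ conditioned to stay in
$V\cup I$. After composition with M\"obius maps, this is the \emph{chordal
interior restriction} of \cite[Definition 1.5]{Q}. As in the proof given in
\cite[\S\,5.2]{Q}, the map in that definition is understood to be defined near
the marked arc and to send it onto the other marked arc.
\end{itemize}
The identity \eqref{eq:main} also gives the ratio of the probabilities of the two
conditioning events when the domains have holes.

Several ideas below have earlier sources. Step 2 in the proof of
Lemma~\ref{lem:local} adapts the argument of \cite[Lemma 4]{QW}, which is also
invoked in \cite{Q}. Proposition~\ref{prop:simple} runs backwards a computation
of Werner and Wu \cite[\S\,3]{WW}, who start from a restriction sample and an
independent loop-soup and arrive at SLE; we do not need their theorem. Cai and
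Gao \cite{CG} use the same Poissonian reading of $e^{-cm}$ to prove uniqueness of
generalized restriction measures. Resampling pieces of loops is in the spirit of
Werner's spatial Markov property \cite{W}, and our last step imitates the proof
that an irreducible Markov chain has at most one reversible law.

After fixing some notations, we prove the independence statements and the first
item in \S\,\ref{sec:glued}, and the second item in \S\,\ref{sec:restriction}.

\section{Notations}\label{sec:notations}

\noindent
{\bf Loops and their clock.}
Paths and loops are oriented and are taken up to increasing reparametrization,
and loops are unrooted. The duration of a piece of Brownian path can still be
read from it, as a multiple of its Hausdorff measure with gauge
$r^2\log(1/r)\log\log\log(1/r)$ \cite{T}. Integrals $ds$, $dt$ along a loop refer
to this clock, which a conformal map $\varphi$ multiplies by $|\varphi'|^2$. We
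only use the clock inside the open domain under consideration. We write
$\ell[s,t]$ for the subpath of $\ell$ that runs forward from $s$ to $t$. In
inclusions and unions with subsets of the plane, a collection of loops stands for
the union of their traces.

\smallskip\noindent
{\bf Brownian measures.}
Let $\mu_{z,w}^U$ be the measure on Brownian paths from $z$ to $w$ in a domain
$U\subset\U$, obtained by integrating over all durations the bridge measures,
weighted by the heat kernel and restricted to paths in $U$. It is conformally
invariant \cite{LW}. Its mass $|\mu^U_{z,w}|$ is the Green's function, which is
positive and finite for $z\ne w$. We omit $U$ when $U=\U$. The loop measure is
\[
\mu(d\ell)=\frac12\int_\U dz\,\frac{\mu_{z,z}(d\ell)}{t_\ell},
\]
where $t_\ell$ is the duration and the root is forgotten (see \cite{Lupu} for the
factor $1/2$). Its restrictions to subdomains are conformally invariant, and it
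gives finite mass to the loops of diameter greater than $\eps$. For all $g\ge0$,
\begin{equation}\label{eq:cut}
\int\mu(d\ell)\iint ds\,dt\;g(\ell[s,t],\ell[t,s])
=\frac12\iint dz\,dw\iint\mu_{z,w}(de)\,\mu_{w,z}(d\omega)\,g(e,\omega).
\end{equation}
Indeed, rooting at $s$ cancels the factor $1/t_\ell$, and cutting at $t$ is the
Markov property.

\smallskip\noindent
{\bf Mecke's equation.}
We write $\Gamma+\ell$ for $\Gamma$ with the loop $\ell$ added. A point process
$\Gamma$ is Poisson with intensity $c\mu$ if and only if, for all $g\geq 0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\ell\in\Gamma}g(\ell,\Gamma)=c\int\mu(d\ell)\,\E\,g(\ell,\Gamma+\ell),
\end{equation}
see \cite[Theorem 4.1]{LP}. In particular, an almost sure property of $\Gamma$
holds almost surely for $\Gamma+\ell$, for $\mu$-almost every $\ell$.

\section{The glued configuration}\label{sec:glued}

In this section we study $\Lambda\cup\Xi$, which is called the glued
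configuration in \cite{Q}. We first note that its law does not depend on the
exploration. We can then derive its properties from one convenient exploration.

\subsection{The law of the glued configuration}

\begin{lemma}\label{lem:law}
On the event that $T$ is finite and falls in the middle of a loop, the
conditional law of $(\eta,\Lambda,\Xi)$ given $\mathcal F_T$ is the following.
Sample an SLE$_\kappa$ curve $\eta$, which determines $H$, and then a
CLE$_\kappa$ in $\U\setminus H$. Fill $H$ and the closed interiors of the CLE
loops independently, according to the laws $P_B$. The loops that touch $I$ form
$\Lambda$, and the others form $\Xi$.
\end{lemma}

\begin{proof}
The collection $L\cup\tilde\Gamma$ consists of the loops in $F$ and in the blocks
contained in $D$. Once we condition on $\mathcal F_T$ and on the whole CLE, the
map $f$ is fixed. By (C), the images under $f$ of the contents of these blocks
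$B$ are then independent, with laws $P_{f(B)}$. The law of the sets $f(B)$ given
$\mathcal F_T$ is described by (B).
\end{proof}

Thus $(\Lambda,\Xi)$ is independent of $\mathcal F_T$, and its law depends only
on $c$. Since $f$ is uniformly continuous on $F$, only finitely many loops of
$\Lambda$ have diameter greater than any given $\eps$. In particular,
$I\cup\Lambda$ is compact.

\subsection{Changing a loop in the unexplored domain}

From now on we use the segment exploration, stopped at its exit time $T$ from the
strip $S=\{|\mathrm{Im}\,z|<h\}$. We fix $h$ so small that $\P(T<\infty)>0$. By
Lemma~\ref{lem:law}, it suffices to prove the rest of the theorem for this
exploration, conditionally on $T<\infty$.

Let us describe it explicitly, for any configuration that satisfies (A). We have
$T<\infty$ when some block meets $\R$ and is not contained in $S$. Let $x$ be the
rightmost real point of all such blocks. Then $F$ is the block containing $x$,
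the arc $\beta$ follows $\partial F$ counterclockwise from $x$ until it leaves
$S$, and $K_T$ is the filling of the union of $[x,1]$, of $\beta$ and of the
blocks that meet $(x,1]$. When $T=\infty$, we set $D=\emptyset$.

\begin{lemma}\label{lem:local}
Let $\Gamma$ and $\Gamma'$ be two configurations that satisfy {\rm(A)}, with
$T<\infty$ for $\Gamma$, and let $D$ be the unexplored domain of $\Gamma$.
Suppose that $\Gamma'$ is obtained from $\Gamma$ either by adding or deleting a
loop contained in $D$, or by replacing a subpath $e\subset D$ of a loop by a path
$e'\subset D$ with the same endpoints. Then $T<\infty$ for $\Gamma'$, and the two
configurations have the same $D$, $\beta$ and $f$.
\end{lemma}

\begin{proof}
The symbols $F$, $x$, $\beta$ refer to $\Gamma$. Let $Y$ be the added or deleted
loop, or the set $e\cup e'$. Let $X_0$ be the union of $Y$ and of the blocks of
$\Gamma$ other than $F$ that meet $Y$. These blocks are contained in $D$, so by
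(A), $X_0$ is a compact subset of $D$. Let $X=X_0\cup F$, and let $G$ be the
unbounded component of $\C\setminus X$. Note that $(x,1]\subset G$.

\smallskip\noindent
\emph{Step 1. The blocks that meet $G$ are the same for $\Gamma$ and $\Gamma'$,
and they are contained in $G$.}
In both configurations, each loop, and hence each cluster, is contained in $X$ or
disjoint from $X$. The filling of a cluster contained in $X$ misses $G$. A
cluster disjoint from $X$ is common to both configurations and lies in a block of
$\Gamma$ disjoint from $X$, so that its filling is contained in $G$ or misses
$G$. The filled clusters that meet $G$ are therefore the same and are contained
in $G$. The blocks in question are the maximal ones among them.

\smallskip\noindent
\emph{Step 2. The arc $\beta$ lies in a single block $F'$ of $\Gamma'$.}
Let $C$ be a cluster of $\Gamma$ with filling $F$, so that
$\beta\subset\overline C$. If $C$ misses $Y$, it is a cluster of $\Gamma'$ and we
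are done. Otherwise, each point of $C\setminus Y$ is joined to $Y$ by a path that
runs along finitely many loops of $\Gamma$. Until its first visit to $Y$, this
path also runs along finitely many loops of $\Gamma'$. Hence $C$ is contained in
the union of $Y$ and of the blocks of $\Gamma'$ that meet $Y$. By (A), this union
is closed, so it contains $\beta$. As $\beta$ is at positive distance from $Y$,
it is covered by finitely many of these disjoint closed blocks. Being connected,
it lies in one of them.

\smallskip\noindent
\emph{Step 3. The explorations agree.}
By the Schoenflies theorem, $\beta$ has an open neighbourhood $O$, disjoint from
$X_0$, such that $O\setminus F$ is connected. The set $O\setminus F$ misses $X$
and meets $(x,1]$, so it is contained in $G$. The block $F'$ is not contained in
$G$, so it misses $G$ by Step 1. Consequently,
\[
\beta\subset F'\cap O\subset F\qquad\text{and}\qquad F'\cap(x,1]=\emptyset .
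\]
It follows that $\beta$ is an arc of $\partial F'$ with $F'$ on its left, and
that $x$ is the rightmost real point of $F'$. By Step 1 again, the blocks that
meet $(x,1]$ are the same in both configurations. The exploration of $\Gamma'$
thus meets these blocks, which are all contained in $S$, then traces $\beta$ and
stops.
\end{proof}

\subsection{Splitting off the loop-soup}

\begin{proposition}\label{prop:soup}
The collection $\Xi$ is a loop-soup in $\U$ with intensity $c$, independent of
$\Lambda$.
\end{proposition}

\begin{proof}
For almost every $(\Gamma,\ell)$, both $\Gamma$ and $\Gamma+\ell$ satisfy (A).
Lemma~\ref{lem:local}, applied in both directions, then shows that
$\ell\subset D(\Gamma+\ell)$ if and only if $\ell\subset D(\Gamma)$. In that
case, adding $\ell$ leaves $f$ and $\Lambda$ unchanged and adds $f(\ell)$ to
$\Xi$. For $u,v\ge0$, apply \eqref{eq:mecke} to
$g(\ell,\Gamma)=\one_{\ell\subset D}\,u(\Lambda)\,v(f(\ell),\Xi)$. Since $f$ maps
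the restriction of $\mu$ to $D$ onto $\mu$, we get
\[
\E\Big[u(\Lambda)\sum_{\ell\in\Xi}v(\ell,\Xi)\,;\,T<\infty\Big]
=c\int\mu(d\ell)\,\E\big[u(\Lambda)\,v(\ell,\Xi+\ell)\,;\,T<\infty\big].
\]
So $\Xi$ satisfies \eqref{eq:mecke} conditionally on $T<\infty$ and on any event
of positive probability that depends on $\Lambda$. Under each such conditioning,
it is therefore Poisson with intensity $c\mu$.
\end{proof}

\section{The restriction property}\label{sec:restriction}

In this section we prove \eqref{eq:main}, first for simply connected domains and
then in general.

\subsection{Simply connected domains}

We will use the following remark. If $W$ is admissible and simply connected, the
filling of a compact subset of $W\cup I$ is again contained in $W\cup I$, because
the complement of $W$ is connected.

\begin{proposition}\label{prop:simple}
The identity \eqref{eq:main} holds when $U$ and $V$ are simply connected.
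\end{proposition}

\begin{proof}
Since $Z$ is multiplicative under composition, it suffices to treat an admissible
map $\varphi:W\to\U$. Let $m$ be as in (D).

We first check that $H$ is the filling of the union of $I$ and of the clusters of
$\Lambda\cup\Xi$ that contain a loop of $\Lambda$. All these clusters lie in $H$,
since every loop that meets $H$ is contained in $H$. Conversely, $H=f(F)$ is the
filling of one cluster, whose closure contains $I$. This cluster contains a loop
of $\Lambda$, for otherwise it would be a cluster of the loop-soup $\Xi$,
contradicting (A).

Let $\Xi_W$ consist of the loops of $\Xi$ contained in $W$. Define $H_W\subset H$
by the same recipe, using $\Lambda\cup\Xi_W$ instead of $\Lambda\cup\Xi$. Suppose
that $\Lambda\subset W\cup I$. Then $\varphi(I\cup\Lambda)$ is a compact subset
of $\U\cup I$. By (A), this remains true after adding to it the blocks of the
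loop-soup $\varphi(\Xi_W)$ that it meets. Mapping back and filling, we see that
$H_W$ is a compact subset of $W\cup I$. It is thus at positive distance from
$\U\setminus W$, and $m(H_W)<\infty$.

Let $E$ be the event that $\Lambda\subset W\cup I$ and that no loop of
$\Xi\setminus\Xi_W$ meets $H_W$. By Proposition~\ref{prop:soup},
\begin{equation}\label{eq:void}
\P(E\mid\Lambda,\Xi_W)=\one_{\Lambda\subset W\cup I}\;e^{-c\,m(H_W)}.
\end{equation}
On $E$, a chain of loops started from $\Lambda$ never reaches
$\Xi\setminus\Xi_W$, so that $H=H_W\subset W\cup I$. Conversely, if
$H\subset W\cup I$, then every loop that meets $H$ stays in $W\cup I$, so that
$E$ holds. Hence, almost surely,
\[
E=\{H\subset W\cup I\}=\{\eta\subset W\cup I\}.
\]
Moreover $m(H_W)=m(\eta)$ on $E$, because a loop in $\U$ that meets $H$ and
leaves $W$ has to cross $\eta$. For $g\ge0$, \eqref{eq:void} now gives
\[
\rho_W(g)=\E\big[g(\Lambda)\,e^{c\,m(H_W)}\,\one_E\big]
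=\E\big[g(\Lambda)\,e^{c\,m(\eta)}\,\one_{\eta\subset W\cup I}\big].
\]
By Lemma~\ref{lem:law} and (D), this means that $\rho_W/Z(\varphi)$ is the law
obtained by sampling $\eta$ as an SLE$_\kappa$ in $W$, filling $H$ according to
$P_H$, and keeping the loops that touch $I$. By the conformal invariance of SLE
and of the laws $P_B$, the image of this law under $\varphi$ is $\rho$.
\end{proof}

\subsection{Rerouting a piece of a loop}

Let $\pi$ be a measure on collections of loops and let $U\subset\U$ be a domain.
We define a measure $R_U\pi$ on quadruples $(\Theta,e,\Theta',e')$ by
\[
\int g\,dR_U\pi=\int\pi(d\Theta)\sum_{\ell\in\Theta}\iint ds\,dt\;
\one_{e\subset U}\int\mu^U_{z,w}(de')\,g(\Theta,e,\Theta',e').
\]
Here $e=\ell[s,t]$, the points $z=\ell(s)$ and $w=\ell(t)$ are the common
endpoints of $e$ and $e'$, and $\Theta'$ is obtained from $\Theta$ by replacing
$e$ with $e'$.

\begin{definition}
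The measure $\pi$ is \emph{reversible in $U$} if $R_U\pi$ is symmetric, that is,
invariant under the exchange of $(\Theta,e)$ with $(\Theta',e')$.
\end{definition}

A symmetric measure remains symmetric when it is restricted to a symmetric event
or weighted by a function of $(z,w)$.

\begin{lemma}\label{lem:reversible}
For every admissible map $\varphi:U\to V$, the measure $\varphi(\rho_U)$ is
reversible in $V$. In particular, taking the identity map, so is $\rho_V$.
\end{lemma}

\begin{proof}
We start with the law $\P$ of the loop-soup. By \eqref{eq:mecke} and
\eqref{eq:cut}, $R_\U\P$ is the image of
\[
\frac c2\;\P(d\Gamma_0)\,dz\,dw\,\mu_{w,z}(d\omega)\,\mu_{z,w}(de)\,\mu_{z,w}(de')
\]
under the map with value $(\Gamma_0+e\omega,\,e,\,\Gamma_0+e'\omega,\,e')$, where
$e\omega$ denotes concatenation. So $R_\U\P$ is symmetric. In particular, for
almost every quadruple $(\Gamma,e,\Gamma',e')$, both $\Gamma$ and $\Gamma'$
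satisfy (A).

Restrict $R_\U\P$ to the event that $e\cup e'\subset D(\Gamma)$ and that the
rerouted loop touches $\beta(\Gamma)$. By Lemma~\ref{lem:local}, this event is
symmetric, and on it $\Gamma$ and $\Gamma'$ have the same map $f$. We therefore
keep a symmetric measure if we weight by $|f'(z)f'(w)|^2$ and push forward to
\[
\big(\Lambda(\Gamma),\,f(e),\,\Lambda(\Gamma'),\,f(e')\big).
\]
For fixed $\Gamma$, the subpaths of loops of $L$ that lie in $D$ correspond under
$f$ to the subpaths of loops of $\Lambda$ that lie in $\U$. The weight turns
$ds\,dt$ into the corresponding measure for $\Lambda$, and $f$ sends
$\mu_{z,w}^D$ to $\mu_{f(z),f(w)}$. The measure that we have obtained is thus
$\P(T<\infty)\,R_\U\rho$, and $\rho$ is reversible in $\U$.

Next, $R_U\rho_U$ is the restriction of $R_\U\rho$ to the symmetric event
$\{\Theta\cup\Theta'\subset U\cup I\}$, so it is symmetric. Finally, weighting it
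by $|\varphi'(z)\varphi'(w)|^2$ and pushing forward by $\varphi$ gives
$R_V(\varphi(\rho_U))$, by the same change of variables as for $f$.
\end{proof}

\subsection{Domains with holes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma~\ref{lem:law} and Proposition~\ref{prop:soup}, it remains to
show that the finite measures
\[
\pi_1=\varphi(\rho_U)\qquad\text{and}\qquad\pi_2=Z(\varphi)\,\rho_V
\]
are equal. Both are reversible in $V$, by Lemma~\ref{lem:reversible}. Both are
carried by collections $\Theta$ of loops in $V\cup I$ that all touch $I$, and of
which only finitely many have diameter greater than any given positive number.
These collections spend a finite total time in each compact subset of $V$.

Let $W=\{z\in\U:d(z,I)<\eps\}$, with $\eps$ so small that $W$ is simply connected
and contained in $V$. Let $N(\Theta)$ be the number of excursions away from $I$,
made by the loops of $\Theta$, that visit $V\setminus W$. This number is finite,
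because only finitely many loops visit $V\setminus W$ and each of them is
continuous. We prove by induction on $n$ that $\pi_1$ and $\pi_2$ agree on
$\{N\le n\}$. For $n=0$, this is Proposition~\ref{prop:simple} applied to
$\varphi:\varphi^{-1}(W)\to W$.

Suppose that they agree on $\{N\le n\}$. For a compact set $J\subset V$, let
$\chi(z,w)=1/|\mu_{z,w}^V|$ if $z$ and $w$ are distinct points of $J$, and let
$\chi(z,w)=0$ otherwise. With the notation used to define $R_V$, set
\[
q_J(\Theta)=\sum_{\ell\in\Theta}\iint ds\,dt\;\one_{e\subset V}\,\chi(z,w)\;
\mu^V_{z,w}\big(\{e':N(\Theta')\le n\}\big).
\]
This is finite, being at most the square of the time that $\Theta$ spends in $J$.
For $u\ge0$ and $j=1,2$, reversibility gives
\[
\int u\,q_J\,d\pi_j
=\int\chi(z,w)\,u(\Theta)\,\one_{N(\Theta')\le n}\,dR_V\pi_j
=\int\chi(z,w)\,u(\Theta')\,\one_{N(\Theta)\le n}\,dR_V\pi_j .
\]
The last integral involves only the restriction of $\pi_j$ to $\{N\le n\}$, so it
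does not depend on $j$. Hence $\pi_1$ and $\pi_2$ agree on $\{q_J>0\}$.

Now let $N(\Theta)=n+1$, and pick an excursion that visits $V\setminus W$. If $s$
is close enough to its beginning and $t$ is close enough to its end, then the
parts of this excursion up to $s$ and from $t$ onwards lie in $W$. Replacing
$\ell[s,t]$ by any path $e'$ in $W$ then lowers $N$ by one. For $z\neq w$, these
paths have mass $|\mu_{z,w}^W|>0$. Therefore $q_J(\Theta)>0$ when $J$ is large
enough. Letting $J$ run through a sequence of compact sets that exhausts $V$, we
conclude that $\pi_1$ and $\pi_2$ agree on $\{N=n+1\}$. This completes the
induction, and \eqref{eq:main} follows.
\end{proof}

\end{document}
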